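\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Exal}{Exal}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\tJ}{\widetilde{J}}
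\newcommand{\et}{\textup{\'et}}
\newcommand{\AlgMod}{\textup{-AlgMod}}

\begin{document}

\title{Perfect obstruction theories and tangent stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wise's criterion for an obstruction theory to come from a perfect obstruction theory of Behrend and Fantechi. The proof recovers an obstruction theory as the tangent stack of its cone, and shows that the finiteness hypotheses in the criterion can be dropped.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X \to Y$ be a morphism of stacks, and let $A' \to A$ be a surjection of rings whose kernel $J$ has square zero. The basic question of deformation theory is whether a commutative square
\begin{equation*} \xymatrix{
\Spec A \ar[r]^-f \ar[d] & X \ar[d] \\
\Spec A' \ar[r] \ar@{-->}[ur] & Y
} \end{equation*}
admits a dashed arrow. An obstruction theory attaches to the square an invariant that vanishes exactly when it does. In the definitions of Artin \cite{Art} and Fantechi--Manetti \cite{FM}, the invariant is an element of an obstruction space. Li--Tian \cite{LT} and Behrend--Fantechi \cite{BF}, in order to construct virtual fundamental classes, require the obstruction spaces to come from a perfect complex. In Wise's definition \cite{Wise}, the invariant is an object of a groupoid $\sE(A,J)$, and its trivializations are the dashed arrows.

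Such groupoids are often easy to write down, so one wants to recognize when they come from a perfect complex. Taking $J = A$ gives a stack $\fE(A) = \sE(A,A)$ over $X$, which we call the \emph{cone} of $\sE$. One says that $\sE$ is \emph{quasi-perfect} if its cone is a vector bundle stack.

\begin{theorem*}
Let $X \to Y$ be a morphism from a Deligne--Mumford stack to an algebraic stack, and let $\sE$ be an obstruction theory for $X$ over $Y$ in the sense of Wise. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\sE$ is induced from a perfect obstruction theory $E \to \tau_{\geq -1} \bL_{X/Y}$ in the sense of Behrend--Fantechi.
\item $\sE$ is locally of finite presentation and quasi-perfect.
\item $\sE$ is quasi-perfect.
\end{enumerate}
\end{theorem*}

The equivalence of (i) and (ii) is the main theorem of \cite{Wise}. Its precise form is \cite[Proposition~4.13]{Wise}, where $X$ is also assumed to be locally of finite presentation over $Y$. We prove that statement, with neither finiteness hypothesis, as Proposition~\ref{prop:perf}.

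The difficulty is that quasi-perfection concerns only the module $J = A$, while the conclusion concerns all modules. Wise passes from $A$ to locally free modules and then to complexes of them. He builds a comparison map from a local free resolution, and shows by a study of chain homotopies that it is independent of the resolution. He then proves that it is an equivalence by noetherian approximation and induction along a prime filtration of $J$.

We use instead the fact that \emph{every module is a direct summand of an algebra}, namely of the trivial square-zero extension $A + J$. Two of the axioms for $\sE$ give
\begin{equation*}
\fE(A+J) = \sE(A+J,A+J) \simeq \sE(A, A \oplus J) \simeq \fE(A) \times \sE(A,J) .
\end{equation*}
Thus $\sE$ is the tangent stack of $\fE$ along the zero section, and a local presentation of $\fE$ is already a local presentation of $\sE$ for all $J$. What remains is to find a global complex, and we write one down directly. We need no approximation, d\'evissage, comparison of resolutions, or biduality for vector bundle stacks, and we never use the left exactness of $\sE$.

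The tools are familiar ones. Evaluation on $A+J$ is how Lie algebras of functors are defined in \cite{Dem}, and it is applied to module-valued functors in the chapter on adequate modules of \cite{Stacks}. Gordillo-Merino, Navarro and Sancho \cite{GNS} compare functors on modules with functors on algebras in a similar way, using tensor algebras. Our global complex is an adaptation of Deligne's presentation of a Picard stack \cite[Section~1.4]{Del}, a version of which appears in \cite[Lemma~4.11]{Wise}. The relation between complexes and cone stacks is studied in \cite{BF,Pom,AP}; in the present language it is the case $J = A$.

The truncation in (i) calls for a comment. The target is written $\bL_{X/Y}$ in \cite{BF,Wise}, but the virtual class and Wise's comparison involve only $\tau_{\geq -1} \bL_{X/Y}$, and it is common to take this as the target, as in \cite{HT}. Here one must do so: we show in Section~\ref{sec:ex} that the theorem would be false if a map to the whole cotangent complex were required.

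\subsection{Summary of the paper}

Section~\ref{sec:obs} recalls the definitions and the standard facts that we use. Section~\ref{sec:tang} recovers $\sE$ from its cone. In Section~\ref{sec:rep} we construct the complex and prove the theorem. The example in Section~\ref{sec:ex} is not part of the proof. We take definitions from \cite{Wise}, but do not rely on its results.

\subsection{Notational conventions}

Rings are commutative, and $X$ is always a Deligne--Mumford stack. An \emph{$X$-algebra} is a ring $A$ with a morphism $\Spec A \to X$, which is always called $f$. The category of pairs $(A,J)$ of an $X$-algebra and a module over it is $X\AlgMod$. Sheaves live on the small \'etale sites $\et(X)$ and $\et(A)$. We write $\tJ$ for the sheaf associated to $J$, and $f^\ast$ for pullback of modules. A groupoid is \emph{trivial} if it is equivalent to a point.

We use two facts about a ring $R$. The derived category of $R$-modules is equivalent to that of complexes on $\et(R)$ with quasi-coherent cohomology. An object of perfect amplitude in $[-1,0]$ is represented by finitely generated projective modules in those two degrees. See \cite[Tags 06Z0, 071Q, 0658]{Stacks}.

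\section{Obstruction theories} \label{sec:obs}

\subsection{Additive stacks}

\begin{definition} \label{def:add}
An \emph{additive stack} on $X$ is a category $\sE$ cofibered in groupoids over $X\AlgMod$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item \label{ax:desc} For each $(A,J)$, the groupoids $\sE(B, J \otimes_A B)$ form a stack on $\et(A)$.
\item \label{ax:add} $\sE(A,0)$ is trivial, and $\sE(A, I \oplus J) \to \sE(A,I) \times \sE(A,J)$ is an equivalence.
\item \label{ax:cart} For each map of $X$-algebras $A \to B$ and each $B$-module $J$, the functor $\sE(A,J) \to \sE(B,J)$ is an equivalence.
\end{enumerate}
A morphism of additive stacks is a functor over $X\AlgMod$.
\end{definition}

This is a short name for the cartesian stacks of additively cofibered categories of \cite[Section~3.1]{Wise}. Indeed, the fibers of those are groupoids \cite[1.5]{Gro}, being cartesian provides the functor in \ref{ax:cart} with an adjoint, and adjoint functors between groupoids are equivalences.

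The image of $\sE(A,0)$ gives a zero object $e$ in each $\sE(A,J)$. The cone $\fE$ therefore has a zero section, and it has an action of scalars through the endomorphisms of the module $A$. Quasi-perfection means that, \'etale locally on $X$, it is equivalent with this structure to $[V^1/V^0]$ for a map of vector bundles $V^0 \to V^1$. We say that $\sE$ is \emph{locally of finite presentation} if it commutes with filtered colimits in $X\AlgMod$.

\subsection{Additive stacks associated to complexes}

By a \emph{two-term complex} we mean a complex of $\cO_X$-modules $F = [F_1 \xrightarrow{d} F_0]$, in degrees $[-1,0]$, with $F_0$ flat. The terms need not be quasi-coherent. Truncating flat resolutions shows that objects of the derived category with cohomology in $[-1,0]$ are represented by two-term complexes, and morphisms between them by zigzags of two-term complexes.

Let $\Psi_F(A,J)$ be the groupoid of extensions of sheaves of modules
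\begin{equation*}
0 \to \tJ \to Z \to f^\ast F_0 \to 0
\end{equation*}
equipped with a lift $f^\ast F_1 \to Z$ of $d$. It is made covariant in $(A,J)$ by pullback and pushout, and it is contravariant in $F$. If $M$ is a flat module, we write $\Psi_M$ for $\Psi_{[0 \to M]}$.

By \cite[Sections~3.1--3.2]{Biext}, the automorphism group of any object of $\Psi_F(A,J)$ and the set of isomorphism classes are, respectively,
\begin{equation} \label{eqn:ext}
\Ext^0(Lf^\ast F, \tJ) \qquad \text{and} \qquad \Ext^1(Lf^\ast F, \tJ) .
\end{equation}
(We may write $Lf^\ast$ because $f^\ast F = \tau_{\geq -1} Lf^\ast F$.) It follows that $\Psi_F$ is an additive stack: \ref{ax:desc} is gluing of sheaves, and \ref{ax:add} and \ref{ax:cart} can be read from \eqref{eqn:ext}. It also follows that quasi-isomorphisms induce equivalences. Hence a morphism $u : F \to F'$ of the derived category induces $u^\ast : \Psi_{F'} \to \Psi_F$, up to isomorphism.

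If $F_0$ is free or is a vector bundle, then every $Z$ splits, since $\Spec A$ is affine. In that case $\Psi_F(A,J)$ is naturally equivalent to the groupoid with
\begin{equation} \label{eqn:split}
\begin{aligned}
&\text{objects} && x \in \Hom(f^\ast F_1, \tJ), \\
&\text{arrows} && h : x \to x + hd \quad \text{for } h \in \Hom(f^\ast F_0, \tJ).
\end{aligned}
\end{equation}
Here $x$ stands for $Z = \tJ \oplus f^\ast F_0$ with the lift $(x,d)$, and $h$ acts by $(z,a) \mapsto (z + h(a), a)$. In particular, when both terms of $F$ are vector bundles, the cone of $\Psi_F$ is $[F_1^\vee / F_0^\vee]$.

\subsection{The cotangent complex}

Fix a morphism from $X$ to an algebraic stack $Y$. Let $\Exal_Y$ be the category over $X\AlgMod$ whose objects over $(A,J)$ are the square-zero extensions of $A$ by $J$ as a $Y$-algebra, and define $\Exal_X$ in the same way.

\begin{definition}[{\cite[Definition~3.2]{Wise}}]
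An \emph{obstruction theory} for $X$ over $Y$ consists of an additive stack $\sE$, a functor $\omega : \Exal_Y \to \sE$ over $X\AlgMod$, and a trivialization $\omega|_{\Exal_X} \simeq e$ that identifies $\Exal_X$ with the fiber of $\omega$ over $e$.
\end{definition}

Wise also asks that $\sE$ be left exact and that $\omega$ preserve certain cartesian and cocartesian arrows. We will not need these conditions.

Let $L$ be a two-term complex representing $\tau_{\geq -1} \bL_{X/Y}$; its cohomology is quasi-coherent. The fundamental theorem on the cotangent complex identifies $\Exal_Y(A,J)$, functorially, with the groupoid of extensions of $\bL_{A/Y}$ by $J$ (see \cite[III.1.2]{Ill}, and \cite{Ols,Webb} for stacks). Restriction along $Lf^\ast \bL_{X/Y} \to \bL_{A/Y}$ gives the canonical obstruction theory
\begin{equation*}
o : \Exal_Y \to \Psi_L ,
\end{equation*}
and $o$ is an equivalence over the pairs $(A,J)$ with $A$ \'etale over $X$.

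A \emph{perfect obstruction theory} in the sense of Behrend--Fantechi is a morphism $u : E \to L$ in the derived category such that $E$ has perfect amplitude in $[-1,0]$, $H^0(u)$ is bijective, and $H^{-1}(u)$ is surjective. We say that $\sE$ is \emph{induced} from $u$ if some equivalence $\sE \simeq \Psi_E$ identifies $\omega$ with $u^\ast o$, compatibly with the trivializations.

The next lemma translates between the two settings. It is part of \cite[Proposition~3.6]{Wise}, and we include the argument for completeness.

\begin{lemma} \label{lem:factor}
For any obstruction theory $(\sE,\omega)$ there are a morphism $\psi : \Psi_L \to \sE$ and an isomorphism $\psi o \simeq \omega$ compatible with the trivializations.
\end{lemma}

\begin{proof}
Call a diagram of $X$-algebras $D \to B \leftarrow A$ a \emph{chart} of $A$ if $D$ is \'etale over $X$ and $B$ is \'etale over $A$. The rings $B$ that occur cover $A$. Products and fiber products of charts, formed on spectra, are covered by charts. So by \ref{ax:desc} and \ref{ax:cart}, an object of an additive stack over $(A,J)$ is the same as a compatible family of objects over the pairs $(D, J \otimes_A B)$. The morphism $\omega o^{-1}$, defined over \'etale $X$-algebras, therefore extends to a morphism $\psi : \Psi_L \to \sE$.

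Given $A' \in \Exal_Y(A,J)$ and a chart, let $B'$ be the \'etale $A'$-algebra lifting $B$, and let $D' = D \times_B B'$. This is a $Y$-algebra, as algebraic stacks preserve such fiber products \cite[Tag 07WN]{Stacks}. The arrows $D' \to B' \leftarrow A'$ show that $o(A')$ and $\omega(A')$ correspond to the families $o(D')$ and $\omega(D')$. Hence $\psi o \simeq \omega$.

Finally, $\omega|_{\Exal_X}$ has only one trivialization. Indeed, if $A'$ is an extension of $X$-algebras, then $D \to B$ lifts to $B'$. The trivialization at $B'$ is thus determined by the one at the extension of $D$ by $0$, and $\sE(D,0)$ is trivial.
\end{proof}

\section{The tangent stack of the cone} \label{sec:tang}

Regard the trivial square-zero extension $A+J$ as an $X$-algebra through $A \to A+J$. For a stack $\fF$ over $X$ with a section $0$, define a cofibered category $T\fF$ over $X\AlgMod$ by
\begin{equation*}
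T\fF(A,J) = \fF(A+J) \times_{\fF(A)} \{ 0 \} .
\end{equation*}

\begin{proposition} \label{prop:tang}
If $\sE$ is an additive stack with cone $\fE$, there is a canonical equivalence $\sE \simeq T\fE$.
\end{proposition}

\begin{proof}
The inclusion of $J$ in $A+J$ and the projection onto $A$ give a commutative square in $X\AlgMod$, functorial in $(A,J)$:
\begin{equation} \label{eqn:square} \vcenter{\xymatrix{
(A,J) \ar[r] \ar[d] & (A+J,A+J) \ar[d] \\
(A,0) \ar[r] & (A,A) .
}} \end{equation}
We must show that $\sE$ carries it to a cartesian square. By \ref{ax:cart} we may replace the upper right corner with $(A, A \oplus J)$. By \ref{ax:add} the right arrow then becomes the projection $\sE(A,A) \times \sE(A,J) \to \sE(A,A)$, and the top arrow becomes the inclusion of its fiber over $e$.
\end{proof}

The following consequence is needed only for the uniqueness assertion in Proposition~\ref{prop:perf}. Let $\sC \subset X\AlgMod$ be the full subcategory of pairs $(A,A)$ and $(A,0)$. An arrow $(A,A) \to (B,B)$ is a map of $X$-algebras followed by multiplication by a scalar. Thus $\sE|_{\sC}$ is the cone together with its zero section and scalar action, and by a \emph{morphism of cones} we mean a functor over $\sC$.

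\begin{corollary} \label{cor:unique}
For additive stacks $\sE$ and $\sF$, restriction is an equivalence from the groupoid of morphisms $\sE \to \sF$ to the groupoid of morphisms of their cones.
\end{corollary}

\begin{proof}
The corners of \eqref{eqn:square} other than $(A,J)$ lie in $\sC$. So a morphism of cones $\alpha$ induces a morphism $T\alpha : \sE \to \sF$ on fiber products. A morphism $\beta : \sE \to \sF$ is compatible with the whole square, so $T(\beta|_{\sC}) \simeq \beta$, naturally in $\beta$. Likewise $(T\alpha)|_{\sC} \simeq \alpha$, naturally in $\alpha$, because the whole square lies in $\sC$ when $(A,J)$ does.
\end{proof}

\section{Representability} \label{sec:rep}

\subsection{Recovering a complex}

Let $\sB(A,J)$ be the groupoid of $\tJ$-torsors on $\et(A)$. For an additive stack $\sE$, the morphisms $\sE|_U \to \sB|_U$ form a stack $\sE^\vee$ as $U$ varies in $\et(X)$, since torsors glue.

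A local section $a$ of $F_0$ gives a local section $\lambda_a$ of $\Psi_F^\vee$, which sends an extension $Z$ to its fiber over $a$. For $b \in F_1$, adding the lift of $b$ is an isomorphism $\lambda_a \to \lambda_{a+db}$. The next statement is a form of Yoneda's lemma; compare \cite[Corollaire~6.13]{Gro}.

\begin{lemma} \label{lem:yoneda}
If $F$ is a two-term complex with quasi-coherent cohomology, then $a \mapsto \lambda_a$ is an equivalence $[F_0/F_1] \to \Psi_F^\vee$ of stacks on $\et(X)$.
\end{lemma}

\begin{proof}
The assertion is local and invariant under quasi-isomorphism. We may therefore assume that $X = \Spec R$ and that $F$ is a complex of $R$-modules with $F_0$ free, and it suffices to treat global sections. We use the description \eqref{eqn:split}.

Let $\lambda : \Psi_F \to \sB$ be a morphism. Every object $x : F_1 \to J$ is the pushforward of $\mathrm{id}_{F_1} \in \Psi_F(R,F_1)$ along a unique arrow $(R,F_1) \to (A,J)$. The torsor $\lambda(\mathrm{id}_{F_1})$ has a section, because $X$ is affine. Choosing one trivializes all the torsors $\lambda(x)$, compatibly with pushforward. Then $\lambda$ sends the arrow $h : x \to x+hd$ to translation by an element $c(x,h) \in J$ that is natural in $(A,J)$. Pairs $(x,h)$ are corepresented by $(R, F_1 \oplus F_0)$, so
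\begin{equation*}
c(x,h) = x(a_1) + h(a_0)
\end{equation*}
for some $a_1 \in F_1$ and $a_0 \in F_0$. As $c(x,0) = 0$, we have $a_1 = 0$. Hence $\lambda \simeq \lambda_{a_0}$.

In the same way, an isomorphism $\lambda_a \to \lambda_{a'}$ is given at $x$ by translation by $x(b)$, for a unique $b \in F_1$. These translations commute with the arrows $h$ exactly when $h(a) + h(db) = h(a')$ for all $h$, that is, when $a' = a + db$.
\end{proof}

\subsection{Presentations}

Let $\sE$ be an additive stack, $M$ a flat $\cO_X$-module, and $\rho : \sE \to \Psi_M$ a morphism. Thus each $x \in \sE(A,J)$ gives an extension $\rho(x)$ of $f^\ast M$ by $\tJ$. We build a complex that has $M$ as its generators.

For $U$ \'etale over $X$, let $K_1(U)$ be the set of pairs $(m,t)$ of the following kind: $m \in M(U)$, and $t$ assigns to every object $x$ of $\sE|_U$ a section $t_x$ of $\rho(x)$ over $f^\ast m$, compatibly with all arrows of $\sE|_U$. Such sections can be added, scaled and glued, so $K_1$ is a sheaf of $\cO_X$-modules.\footnote{We use this only when $\sE$ is locally of the form treated in Lemma~\ref{lem:yoneda}, which then shows that $K_1(U)$ is a small set.} Put
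\begin{equation*}
K = [K_1 \to M], \qquad (m,t) \mapsto m .
\end{equation*}
The rule $(m,t) \mapsto t_x$, applied to the \'etale localizations of $x$, is a lift $f^\ast K_1 \to \rho(x)$. So $\rho$ lifts to a morphism $\bar\rho : \sE \to \Psi_K$. The construction commutes with \'etale localization on $X$.

\begin{lemma} \label{lem:pres}
Let $F$ be a two-term complex, $\varphi : \sE \to \Psi_F$ a morphism, and $i : F_0 \to M$ a homomorphism. Suppose that the extension underlying $\varphi(x)$ is $i^\ast \rho(x)$, naturally in $x$. Then $i$ extends to a chain map $i : F \to K$ with $i^\ast \bar\rho \simeq \varphi$. If $\varphi$ is an equivalence and $F$ has quasi-coherent cohomology, then $i$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
For $b \in F_1$, the lift of $b$ to $\varphi(x)$ maps to a section $t_x$ of $\rho(x)$ over $i(db)$. Sending $b$ to $(i(db),t)$ gives the required chain map.

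For the second assertion, consider
\begin{equation*}
[F_0/F_1] \xrightarrow{\;i\;} [M/K_1] \xrightarrow{\;m \mapsto \lambda_m \bar\rho\;} \sE^\vee .
\end{equation*}
An isomorphism between the fibers of $\rho(x)$ over $m$ and $m'$ is translation by a section over $m'-m$. So the second arrow is fully faithful by the definition of $K_1$. The composite is $a \mapsto \lambda_a \varphi$, which is an equivalence by Lemma~\ref{lem:yoneda}. Hence the first arrow is an equivalence, which means that $i$ is a quasi-isomorphism.
\end{proof}

\begin{proposition} \label{prop:glue}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \label{glue:obj} Let $\sE$ be an additive stack and $j : U \to X$ an \'etale surjection. Suppose that $\sE|_U \simeq \Psi_F$ for a two-term complex $F$ on $U$ with quasi-coherent cohomology. Then $\sE \simeq \Psi_K$ for a two-term complex $K$ on $X$ with $K|_U$ quasi-isomorphic to $F$.
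\item \label{glue:mor} Let $E$ and $F$ be two-term complexes on $X$ with quasi-coherent cohomology. Every morphism $\psi : \Psi_F \to \Psi_E$ is isomorphic to $u^\ast$ for some $u : E \to F$ in the derived category. If $\psi$ is an equivalence, $u$ can be taken to be an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{glue:obj} Call the given equivalence $\varphi$. Let $M = j_! F_0$, which is flat because its stalks are sums of stalks of $F_0$, and let $i : F_0 \to M|_U$ be the unit of adjunction.

Given $x \in \sE(A,J)$, write $j'$ and $f'$ for the projections of $U' = \Spec A \times_X U$ to $\Spec A$ and $U$. Applying $\varphi$ to the restrictions of $x$ to the affine schemes \'etale over $U'$ gives an extension $W$ of $f'^\ast F_0$ by $j'^\ast \tJ$. Apply the exact functor $j'_!$ and push out along $j'_! j'^\ast \tJ \to \tJ$. The result is an extension $\rho(x)$ of $j'_! f'^\ast F_0 = f^\ast M$ by $\tJ$. Since $j_!$ commutes with base change, this defines a morphism $\rho : \sE \to \Psi_M$, and hence $K$ and $\bar\rho : \sE \to \Psi_K$.

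The natural map $W \to j'^\ast \rho(x)$ is a morphism of extensions lying over $i$, so Lemma~\ref{lem:pres} applies on $U$. It shows that $F \to K|_U$ is a quasi-isomorphism, and therefore that $\bar\rho|_U$ is an equivalence. By \ref{ax:desc}, so is $\bar\rho$.

\ref{glue:mor} Let $M = E_0 \oplus F_0$, so that $\Psi_M = \Psi_{E_0} \times \Psi_{F_0}$. Define $\rho : \Psi_F \to \Psi_M$ by the extensions underlying $\psi(x)$ and $x$. Lemma~\ref{lem:pres}, applied to $\psi$ and to the identity, gives chain maps
\begin{equation*}
E \xrightarrow{\;v\;} K \xleftarrow{\;w\;} F, \qquad v^\ast \bar\rho \simeq \psi, \quad w^\ast \bar\rho \simeq \mathrm{id} .
\end{equation*}
It also shows that $w$ is a quasi-isomorphism, and that $v$ is one if $\psi$ is an equivalence. Take $u = w^{-1} v$.
\end{proof}

\subsection{Perfection}

\begin{proposition} \label{prop:perf}
Let $\sE$ be a quasi-perfect additive stack on $X$, with cone $\fE$. There are a two-term complex $E$ of flat modules, of perfect amplitude in $[-1,0]$, and an equivalence $\sE \simeq \Psi_E$. The equivalence is determined up to unique isomorphism by its restriction to $\fE$, and $\fE$ determines $E$ up to isomorphism in the derived category.
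\end{proposition}

\begin{proof}
On some \'etale cover $U$ of $X$ we have $\fE|_U \simeq [V^1/V^0]$. By \eqref{eqn:split}, this is the cone of $\Psi_F$ for $F = [(V^1)^\vee \to (V^0)^\vee]$. Proposition~\ref{prop:tang}, used twice, gives
\begin{equation*}
\sE|_U \simeq T[V^1/V^0] \simeq \Psi_F .
\end{equation*}
By Proposition~\ref{prop:glue}~\ref{glue:obj}, $\sE \simeq \Psi_E$ with $E|_U$ quasi-isomorphic to $F$. So $E$ has perfect amplitude in $[-1,0]$. As $E_0$ is flat, $\Tor_1(E_1,N) = H^{-2}(E \otimes^{L} N) = 0$ for every $N$, and $E_1$ is flat too. The uniqueness assertions follow from Corollary~\ref{cor:unique} and Proposition~\ref{prop:glue}~\ref{glue:mor}.
\end{proof}

\begin{proof}[Proof of the theorem]
(i) $\Rightarrow$ (ii). Let $\sE \simeq \Psi_E$ with $E$ of perfect amplitude in $[-1,0]$. Over any $X$-algebra $R$, we may replace $E$ with a two-term complex $F$ of finitely generated projective modules. By \eqref{eqn:split}, the cone over $R$ is $[F_1^\vee/F_0^\vee]$, and $\sE$ commutes with filtered colimits of pairs over $R$. This suffices, since any filtered system can be replaced by the part lying beyond one of its terms.

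(ii) $\Rightarrow$ (iii) is trivial.

(iii) $\Rightarrow$ (i). By Proposition~\ref{prop:perf} we may assume that $\sE = \Psi_E$, with $E$ of perfect amplitude in $[-1,0]$. By Lemma~\ref{lem:factor} and Proposition~\ref{prop:glue}~\ref{glue:mor}, there is a morphism $u : E \to L$ with $\omega \simeq u^\ast o$, compatibly with the trivializations. It remains to show that the mapping cone $C$ of $u$ has $H^0(C) = H^{-1}(C) = 0$.

Let $A$ be \'etale over $X$. Then $\Exal_X(A,J)$ is trivial and $o$ is an equivalence over $(A,J)$. So the fiber of $u^\ast : \Psi_L(A,J) \to \Psi_E(A,J)$ over $e$ is trivial. By \eqref{eqn:ext}, the map $\Ext^p(f^\ast L,\tJ) \to \Ext^p(f^\ast E,\tJ)$ is bijective for $p=0$ and injective for $p=1$. Therefore
\begin{equation*}
\Ext^0(f^\ast C,\tJ) = \Ext^1(f^\ast C,\tJ) = 0
\end{equation*}
for all $J$. The cohomology of $C$ is quasi-coherent and lies in degrees $\leq 0$. Taking $\tJ = H^0(f^\ast C)$, and then $\tJ = H^{-1}(f^\ast C)$, shows that both sheaves vanish.
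\end{proof}

\begin{remark}
Proposition~\ref{prop:tang} also explains what $E$ is. Tangent vectors to $\fE$ along the zero section are corepresented by $0^\ast \bL_{\fE/X}$, so $E \simeq 0^\ast \bL_{\fE/X}[1]$. A reader who grants this property of the cotangent complex of an Artin stack can deduce the existence part of Proposition~\ref{prop:perf} from Proposition~\ref{prop:tang} alone.
\end{remark}

\section{An example} \label{sec:ex}

When $X$ is affine, a perfect obstruction theory $E \to \tau_{\geq -1} \bL_{X/Y}$ lifts to $\bL_{X/Y}$, because $E$ is then a complex of projective modules in degrees $[-1,0]$. In general the truncation cannot be removed from the theorem.

Let $X = \mathbf{P}^2_{\mathbf{C}}$. There is a square-zero thickening $i : X \to Y$, with ideal $I \simeq \cO_X(-3)$, such that $\Pic Y = 0$ \cite[Exercise~III.5.9]{Har}. Here $L = I[1]$, so the canonical obstruction theory is $\Psi_L(A,J) = \Hom(f^\ast I, \tJ)$. It is left exact, locally of finite presentation, and quasi-perfect.

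\begin{proposition}
This obstruction theory is not induced from any morphism $E \to \bL_{X/Y}$ with $E$ of perfect amplitude in $[-1,0]$.
\end{proposition}

\begin{proof}
Suppose that it were. By \eqref{eqn:ext}, the composite $E \to \bL_{X/Y} \to I[1]$ is an isomorphism. So $\bL_{X/Y} \simeq I[1] \oplus \tau_{\leq -2} \bL_{X/Y}$, and there is a map $r : \bL_{X/Y} \to H^{-2}(\bL_{X/Y})[2]$ that induces the identity on $H^{-2}$.

Let $P$ be the standard simplicial resolution of $\cO_X$ over $\cO_Y$, and let $Q$ be the kernel of $P \otimes_{\cO_Y} \cO_X \to \cO_X$. Then $Q \simeq Li^\ast i_\ast I[1]$ and $Q/Q^2 = \bL_{X/Y}$. The map that $Q \to Q/Q^2$ induces on $H^{-2}$ appears in Quillen's exact sequence \cite[Section~6]{Qui}
\begin{equation*}
\textstyle\bigwedge^2 I \to \Tor_2^{\cO_Y}(\cO_X,\cO_X) \to H^{-2}(\bL_{X/Y}) \to 0 .
\end{equation*}
The first term is zero and the second is $I^{\otimes 2}$. Composing $Q \to Q/Q^2$ with $r$ and shifting therefore gives a map $Li^\ast i_\ast I \to I^{\otimes 2}[1]$ that is bijective on $H^{-1}$. By adjunction, this is an extension of $\cO_Y$-modules
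\begin{equation*}
0 \to i_\ast I^{\otimes 2} \to V \to i_\ast I \to 0
\end{equation*}
whose connecting map $\Tor_1^{\cO_Y}(i_\ast I,\cO_X) \to I^{\otimes 2}$ is bijective. Hence $i^\ast V \simeq I$.

By Nakayama's lemma, a local generator of $I$ lifts locally to a surjection $\cO_Y \to V$. This induces an isomorphism $\cO_X \to I$ on the quotients. On the subsheaves it therefore induces a surjection of line bundles $I \to I^{\otimes 2}$, which must be an isomorphism as well. So $V$ is a line bundle on $Y$ restricting to $\cO_X(-3)$, contrary to $\Pic Y = 0$.
\end{proof}

\end{document}
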